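\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\Mp}{M_{\rm P}}
\newcommand{\mg}{m_{3/2}}
\newcommand{\Hc}{{\rm H.c.}}

\begin{document}

\title{Pseudo-Dirac neutrino masses in unified Supergravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive the K\"ahler operator that gives small Dirac neutrino masses in supergravity from a renormalizable flipped $SU(5)$ model with a long-lived proton. Lepton number is not imposed. The $R$-symmetry that keeps the Higgs doublets light limits the Majorana masses to order $\mg^3/M_{\rm GUT}^2$, to all orders in perturbation theory. For $\mg\sim10$ TeV the neutrinos are pseudo-Dirac, with the observed masses and with splittings $\delta m^2\lesssim10^{-12}~{\rm eV}^2$ that satisfy the solar limits.
\end{abstract}

\section{Introduction to the mechanism}

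This paper builds on Refs.~\cite{Dedes,ADT}, where Dirac neutrino masses come from K\"ahler terms such as
\begin{equation}
K\supset \frac{c_2}{M}\,LH_uN+\Hc ,
\label{op}
\end{equation}
with $N$ the right-handed neutrino superfield. In those papers $M$ is a cutoff, and fitting the neutrino mass gives $M=(4\times10^{16}-5\times10^{17})$ GeV. Four problems were left.
\begin{enumerate}
\item No grand unified theory (GUT) was found that generates Eq.~(\ref{op}) and respects proton stability.
\item Lepton number had to be assumed. Without it a Majorana mass of about $10^{-5}$ eV appears, which makes the neutrinos pseudo-Dirac~\cite{Wolfenstein} with $\delta m^2\sim10^{-6}~{\rm eV}^2$. Solar data now require $\delta m^2\lesssim10^{-11}~{\rm eV}^2$ for the first two mass eigenstates~\cite{solar}.
\item The soft masses generically exceed $\mg$ by a factor $\Mp/M$.
\item Large lepton mixing was not accounted for.
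\end{enumerate}

We give one model that deals with all four. Its symmetry is flipped $SU(5)\times U(1)$, times matter parity, times a discrete $R$-symmetry. The fields that break the GUT generate Eq.~(\ref{op}) at tree level, so $M\sim10^{16}$ GeV is the unification scale. We allow every operator consistent with the symmetries, including Planck-suppressed ones. Under two assumptions stated in Section~\ref{sec:model}, the soft masses are of order $\mg$, baryon number violation starts at order $1/M^2$, and the Dirac and Majorana neutrino masses obey
\begin{equation}
m_D=O\Big(\frac{v\,\mg}{M}\Big),\qquad
m_L=O\Big(\frac{v^2\mg}{M^2}\Big),\qquad
m_R=O\Big(\frac{\mg^3}{M^2}\Big),
\label{main}
\end{equation}
where $v=174$ GeV. For $\mg=10$ TeV these scales are $0.2$ eV, $3\times10^{-15}$ eV and $10^{-11}$ eV. The Majorana masses are thus six orders of magnitude below those of Ref.~\cite{Dedes}. The charges responsible for this are fixed by the GUT couplings. We also compute all three mass matrices at tree level.

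Neutrino masses from supersymmetry breaking go back to Refs.~\cite{early}; see also~\cite{Rmodels}. Two works are closest to ours. Kitano~\cite{Kitano} obtained a Yukawa coupling of order $\mg/M_{\rm GUT}$ from heavy $SU(5)$ multiplets, and we use the same idea of mixing with GUT-scale states. His model does not treat doublet--triplet splitting or proton decay. It also allows $m_R\sim\mg^2/\Mp$, which in gravity mediation must be removed by a further assumption. Chen, Ratz, Staudt and Vaudrevange~\cite{CRSV} replaced lepton number by anomaly-free discrete $R$-symmetries of the MSSM. They have no four-dimensional GUT, and their Yukawa coupling is of order $\mg/\Mp$. Their symmetries either forbid Majorana masses or allow $m_R\gtrsim\mg$, so they do not give pseudo-Dirac neutrinos. Small pseudo-Dirac splittings have been obtained by other mechanisms~\cite{other}. To our knowledge, the model below is the first version of the K\"ahler mechanism in which they are nonzero and naturally compatible with solar data.

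\section{The unified model}
\label{sec:model}

In flipped $SU(5)$~\cite{flipped} a family consists of $F=(Q,D^c,\nu^c)$, $\bar f=(U^c,L)$ and $E^c$. The fields $H,\bar H$ break the group to that of the Standard Model, and $h,\bar h$ contain $H_d,H_u$. The couplings $HHh$ and $\bar H\bar H\bar h$ make the colour triplets in $h,\bar h$ heavy.

We first show that the charges are fixed. Take any family-independent Abelian symmetry that commutes with the gauge group and survives GUT breaking. Let $w$ be the charge of the superpotential. By combining the symmetry with the gauged $U(1)$ we set $q_H=q_{\bar H}=0$. The two couplings above then give $q_h=q_{\bar h}=w$. The quark Yukawa couplings $FFh$ and $F\bar f\bar h$ give $2q_F=0$ and $q_{\bar f}=-q_F$. Finally, Eq.~(\ref{op}) gives $q_N=q_F-w$. Therefore
\begin{equation}
q(H_uH_d)=2w,\qquad q\big((LH_u)^2\big)=2w,\qquad q(N^2)=-2w .
\label{forced}
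\end{equation}
(A related analysis for the seesaw case is in Ref.~\cite{KM}.)

Equation (\ref{forced}) has three consequences. Only an $R$-symmetry, $w\neq0$, can keep the Higgs doublets and $N$ light. No such symmetry forbids Majorana masses exactly, because $\langle W\rangle\neq0$. And a Giudice--Masiero term~\cite{GM} $K\supset H_uH_d$ requires $2w=0$, which also allows $K\supset N^2$ and hence $m_R\sim\mg$. We must therefore give up the $\mu$-term of Refs.~\cite{Dedes,ADT,CRSV}. We obtain $\mu$ from a singlet $T$ instead.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c|c}
 & $r=0$ & $r=1$ & $r=-1$\\ \hline
$P$ even & $H({\bf10}_1),\ \bar H(\overline{\bf10}_{-1})$ & $h({\bf5}_{-2}),\ \bar h(\bar{\bf5}_2),\ X$ & $T$\\
$P$ odd & $F_a({\bf10}_1),\ \bar f_i(\bar{\bf5}_{-3}),\ E^c_i({\bf1}_5),\ \chi$ & $\bar F(\overline{\bf10}_{-1}),\ S_a$ & $N_i$
\end{tabular}
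\caption{The observable superfields, with $i=1,2,3$ and $a=1,\dots,4$. Fields shown without a representation are gauge singlets.}
\label{tab}
\end{table}

The fields are listed in Table~\ref{tab}. We impose matter parity $P$ and a $\mathbb Z^R_{2k}$ symmetry with $k\geq6$. We write $r=R/2$, so that $r$ is defined modulo $k$ and $r(W)=1$. The Higgs sector $H,\bar H,h,\bar h,X$ is that of Ref.~\cite{KS}. The fields $F_4,\bar F,\chi,S_4$ are needed only to free the second neutrino mass from the charm Yukawa coupling.

A renormalizable superpotential term contains either one $r=1$ field and at most two $r=0$ fields, or two $r=1$ fields and one $r=-1$ field. Listing the invariants gives the most general form
\begin{align}
W={}&X\Big[\kappa(H\bar H-V^2)+(\kappa_N)_{ai}S_aN_i+\tfrac12\kappa_\chi\chi^2\Big]
+\lambda_HHHh+\bar\lambda_H\bar H\bar H\bar h\nonumber\\
&+Y^d_{ab}F_aF_bh+Y_{aj}F_a\bar f_j\bar h+Y^e_{ij}\bar f_iE^c_jh\nonumber\\
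&+\lambda_{ab}F_a\bar HS_b+M_FF_4\bar F+\chi\,(\eta H\bar F+M_bS_b)\nonumber\\
&+T\Big[\lambda_Th\bar h+\lambda_XX^2+\tfrac12(\lambda_S)_{ab}S_aS_b\Big].
\label{W}
\end{align}
Here $F_4$ is defined as the combination that pairs with $\bar F$. Contractions are normalized to give unit coefficients for the neutral components.

There is a supersymmetric vacuum in which the neutral components of $H$ and $\bar H$ equal $V$ and all other fields vanish. It preserves $R$ and $P$. Higher-dimensional operators can only shift $V$. Indeed, a nonzero $F$-term would need a $P$-even Standard Model singlet with $r=1$, and $X$ is the only one.

Thirteen components of $H,\bar H$ are eaten. One pairs with $X$, and the other six pair with the triplets in $h,\bar h$. The coloured components of $F_4$ and $\bar F$ have mass $M_F$. Let $\bar\nu$ be the neutral component of $\bar F$. The fields $n=(\nu^c_a,\chi)$ and $s=(S_b,\bar\nu)$ have the mass term $n^T{\cal M}s$, where
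\begin{equation}
{\cal M}=\begin{pmatrix}V\lambda_{ab}&M_F\delta_{a4}\\ M_b&\eta V\end{pmatrix}.
\label{heavy}
\end{equation}
We define
\begin{equation}
\rho=\frac{M_F}{\eta V},\qquad \hat M_{ab}=V\lambda_{ab}-\rho\,\delta_{a4}M_b .
\end{equation}
Then $\det{\cal M}=\eta V\det\hat M$, which is generically nonzero. The light fields are therefore exactly those of the MSSM, together with $N_i$ and $T$. The up, down and charged lepton Yukawa matrices are independent of one another.

We make two assumptions.
\begin{itemize}
\item[(i)] The hidden sector couples to the observable one through Planck-suppressed operators. It breaks supersymmetry through neutral dimensionless fields $\sigma$ with $F_\sigma=O(\mg)$. It breaks $R$ only through an order parameter with the charge and size of $\langle W\rangle\simeq\mg\Mp^2$.
\item[(ii)] The couplings are perturbative and the heavy masses are of a common order $M\ll\Mp$. Electroweak symmetry breaks as usual, with $v\lesssim\mg$ and $P$ unbroken.
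\end{itemize}
Assumption (i) is the setting of Ref.~\cite{CRSV}. A standard example is $W^{\rm(h)}=\Lambda^3f(\sigma)$, with $\Lambda^3$ a gaugino condensate. It implies that the observable Lagrangian is a power series in $\mg$ and $\mg^*$, which is formally invariant if we assign $r(\mg)=1$. The scales $V,M_F,M_b$ in (ii) are superpotential parameters, so their smallness relative to $\Mp$ is radiatively stable.

\section{Mass terms and proton decay to all orders}
\label{sec:rule}

Let us integrate out the heavy fields, to any loop order and with all Planck-suppressed operators included. The result is a sum of local superspace operators, whose coefficients are functions of $\sigma$ and $\sigma^*$. The building blocks have the following dimension $d$ and charge $r$:
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|cccccc}
 & $Q,U^c,D^c,L,E^c$ & $H_u,H_d,\mg$ & $N,T$ & $D_\alpha$ & $\partial_\mu$ & ${\cal W}_\alpha$\\ \hline
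$d$ & $1$ & $1$ & $1$ & $1/2$ & $1$ & $3/2$\\
$r$ & $0$ & $1$ & $-1$ & $-1/2$ & $0$ & $1/2$
\end{tabular}
\end{center}
Conjugates have the opposite $r$. Every block, and hence every product of blocks, satisfies $|r|\leq d$. An operator of total dimension $d$, counting its powers of $\mg$, has a coefficient of order $M^{-p}$ or smaller, where
\begin{equation}
\begin{array}{lll}
D\mbox{-terms:}\quad & p=d-2,\quad & r\equiv0 \pmod k,\\[1mm]
F\mbox{-terms:}\quad & p=d-3,\quad & r\equiv1 \pmod k.
\end{array}
\label{master}
\end{equation}
We may take $F$-terms to contain no conjugate fields, since the others can be written as $D$-terms. Equation (\ref{master}) implies three selection rules.
\begin{itemize}
\item[(a)] No field-dependent operator has $p<0$.
\item[(b)] Operators with $p=0$ conserve baryon number $B$, the MSSM lepton number $\ell$, and the number ${\cal N}$ of $N$ fields.
\item[(c)] Operators with $p=1$ conserve $B$ and have $|\Delta\ell|=|\Delta{\cal N}|\leq1$.
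\end{itemize}

To prove them, note that $p\leq1$ means $|r|\leq d\leq3$ for a $D$-term and $|r|\leq d\leq4$ for an $F$-term. Since $k\geq6$, the congruences in Eq.~(\ref{master}) become the equalities $r=0$ and $r=1$.

For (a), the only gauge-invariant $P$-even candidate $D$-terms are $T$ and $T^\dagger$, which have $r\neq0$. The candidate $F$-terms are $T$, $T^2$, $\mg T$, $\mg^*T$, $N^2$ and $H_uH_d$. Their charges are $-1,-2,0,-2,-2,2$, so none is allowed.

For (b) and (c), matter parity requires zero, two or four quark and lepton fields. Four can occur only in an $F$-term with no other factor. Such a term has $r\leq0$ and is forbidden. If there are two, colour invariance makes them either a triplet--antitriplet pair, which conserves all three numbers, or two leptons. A lepton pair that violates $\ell$ or ${\cal N}$ is of one of three types.
\begin{itemize}
\item $|\Delta{\cal N}|=2$. Up to conjugation the pair is $NN$, with $r=-2$. In a $D$-term the other factors have $d\leq1$ and would need $r=2$. In an $F$-term they have $d\leq2$ and would need $r=3$. Both contradict $|r|\leq d$.
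\item $|\Delta\ell|=2$. The pair has hypercharge of magnitude at least $1$, so at least two Higgs doublets are needed. The only candidate is the $F$-term $(LH_u)^2$, which has $r=2$ and is forbidden.
\item $|\Delta\ell|=|\Delta{\cal N}|=1$. At least one Higgs doublet is needed. The only candidate with $p=0$ is the $F$-term $LH_uN$, which has $r=0$ and is forbidden. This type therefore starts at $p=1$.
\end{itemize}
This proves the three rules.

By (a), the only mass scale of the low-energy theory at leading order is $\mg$. The soft masses, $\langle T\rangle$ and $\mu$ are therefore at most of this order, and $T$ has no destabilizing tadpole. In a mass-independent scheme, loops of light fields produce no powers of $M$, so the values of $p$ add in any diagram. A Dirac mass needs total $p\geq1$ by (b). A Majorana mass has $|\Delta\ell|=2$ or $|\Delta{\cal N}|=2$, so it needs total $p\geq2$ by (b) and (c). This counting includes the effect of kinetic mixing between $\nu$ and $N$. Each left-handed neutrino brings a factor $v$, and $P$ forbids mixing with the neutralinos. Dimensional analysis now gives Eq.~(\ref{main}), up to dimensionless couplings and logarithms.

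The same rules protect the proton, since every $B$-violating operator has $p\geq2$. In particular, the superpotential operators $QQQL$ and $U^cU^cD^cE^c$ have coefficients of order $\mg/M^2\sim(10^{28}~{\rm GeV})^{-1}$ or less. After dressing with superpartners they are a loop factor below gauge boson exchange, even without Yukawa suppression.

Gauge boson exchange is as in minimal flipped $SU(5)$, because the light quarks lie in $F_{1,2,3}$ and $\bar f_i$. Ref.~\cite{Ellis}, Eqs.~(13) and (31), gives
\begin{gather}
M_V^2\,M_{H_c}M_{\bar H_c}=M_{32}^4 ,\label{unif}\\
\tau(p\to e^+\pi^0)\simeq\frac{7.9\times10^{35}~{\rm yr}}{|(U_l)_{11}|^2}
\Big(\frac{M_V}{10^{16}~{\rm GeV}}\Big)^4\Big(\frac{0.0378}{\alpha_5}\Big)^2 .
\end{gather}
Here $M_V=g_5V$ is the gauge boson mass, $M_{H_c}$ and $M_{\bar H_c}$ are the triplet masses, and $U_l$ is unitary. The scale $M_{32}\approx(1-2)\times10^{16}$ GeV is where $g_2=g_3$. The pair $F_4,\bar F$ contributes equally to the running of $g_2$ and $g_3$, so it leaves Eq.~(\ref{unif}) unchanged at one loop. The measured gauge couplings thus set $M\sim10^{16}$ GeV. If the triplets are no heavier than the gauge bosons, then $M_V\geq M_{32}$, and the lifetime exceeds the limit of $2.4\times10^{34}$ yr~\cite{SK} by more than an order of magnitude.

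\section{Pseudo-Dirac neutrino masses}

We now show that the orders in Eq.~(\ref{main}) are attained. It is enough to use Eq.~(\ref{W}) with a canonical K\"ahler potential. We take $\mg,\kappa,\lambda_X,V$ and the trilinear parameter $A_0$ real. In the flat limit the potential of the observable scalars $y_\alpha$ is~\cite{HLW}
\begin{equation}
{\cal V}=\sum_\alpha\Big|\frac{\partial W}{\partial y_\alpha}+\mg y_\alpha^*\Big|^2+(A_0-3)\,\mg\,(W+\Hc)+D\mbox{-terms}.
\end{equation}
Set the $P$-odd fields to zero and let $\phi$ be the common value of the neutral components of $H$ and $\bar H$. The terms with curvature of order $V^2$ are
\begin{equation}
2\,|\kappa X\phi+\mg\phi^*|^2+|{\cal F}|^2,\qquad
{\cal F}\equiv\kappa(\phi^2-V^2)+2\lambda_XTX+\mg X^* .
\end{equation}
Up to relative corrections of order $\mg^2/V^2$, they fix $\phi=V$ and
\begin{equation}
\langle X\rangle=-\mg/\kappa ,
\label{X}
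\end{equation}
which is the shift found in Ref.~\cite{DLS}. In terms of ${\cal F}$ we have
\[
W=X{\cal F}-\mg|X|^2-\lambda_XTX^2+\lambda_TTH_uH_d ,
\]
so minimizing over ${\cal F}$ adds only a constant. Before electroweak breaking there remains
\begin{equation}
{\cal V}=\mg^2|T|^2+(4-A_0)\frac{\lambda_X\mg^3}{\kappa^2}(T+T^*),
\qquad
\langle T\rangle=(A_0-4)\frac{\lambda_X}{\kappa^2}\,\mg .
\end{equation}
Hence $\mu=\lambda_T\langle T\rangle$ has the required size. The light Higgs sector is the singlet model with a tadpole of Refs.~\cite{nMSSM}. Here the GUT generates the tadpole at tree level.

With $v_u=\langle H_u\rangle$, the complete mass terms of the sixteen neutral $P$-odd fermions are
\begin{equation}
n^T{\cal M}s+v_u\,\nu^{cT}Y\nu+S^T\mu_NN+\tfrac12\mu_\chi\chi^2+\tfrac12S^T\mu_SS ,
\end{equation}
where
\begin{equation}
\mu_N=\kappa_N\langle X\rangle,\qquad \mu_\chi=\kappa_\chi\langle X\rangle,\qquad \mu_S=\lambda_S\langle T\rangle .
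\end{equation}
This is a Dirac seesaw~\cite{DS} perturbed by $\mu_\chi$ and $\mu_S$. Extend $Y,\mu_N,\mu_\chi,\mu_S$ by zeros to the five-dimensional spaces of $n$ and $s$. The inverse of the heavy block is
\begin{equation}
{\cal H}^{-1}\equiv\begin{pmatrix}\mu_\chi&{\cal M}\\ {\cal M}^T&\mu_S\end{pmatrix}^{-1}
\simeq\begin{pmatrix}-{\cal M}^{-T}\mu_S{\cal M}^{-1}&{\cal M}^{-T}\\ {\cal M}^{-1}&-{\cal M}^{-1}\mu_\chi{\cal M}^{-T}\end{pmatrix},
\end{equation}
where ${\cal M}^{-T}=({\cal M}^T)^{-1}$. Eliminating the heavy fields leaves $-\frac12J^T{\cal H}^{-1}J$ with $J=(v_uY\nu,\ \mu_NN)$. By Eq.~(\ref{heavy}), the $(S,\nu^c)$ block of ${\cal M}^{-1}$ is $\hat M^{-1}$ and its $(S_b,\chi)$ entry is $-\rho(\hat M^{-1})_{b4}$. Define the $4\times3$ matrices $A=\hat M^{-1}Y$ and $C=\hat M^{-T}\mu_N$. The light mass matrix in the basis $(\nu,N)$ is then
\begin{equation}
\begin{pmatrix}m_L&m_D\\ m_D^T&m_R\end{pmatrix},\qquad
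\begin{array}{l}
m_D=-v_u\,Y^TC,\\[1mm]
m_L=v_u^2\,A^T\mu_SA,\\[1mm]
(m_R)_{ij}=\rho^2\mu_\chi\,C_{4i}C_{4j},
\end{array}
\label{light}
\end{equation}
with relative corrections of order $\mg^2/M^2$. Since $A=O(1/M)$ and $C=O(\mg/M)$, all three orders in Eq.~(\ref{main}) are attained. Non-minimal K\"ahler terms $SN$ and $\chi^2$ would shift $\mu_N$ and $\mu_\chi$ by $O(\mg)$ and leave the form of Eq.~(\ref{light}) unchanged.

The Dirac mass is that of the operator (\ref{op}). To see this, integrate out the heavy fields before breaking supersymmetry. The equation of motion of $X$ gives $H\bar H=V^2-S^T\kappa_NN/\kappa+\dots$, and those of $\nu^c$ and $\chi$ give $S=-ALH_u+\dots$. On the $D$-flat direction the canonical terms $|H|^2+|\bar H|^2$ equal $2|H\bar H|$. Expanding them yields Eq.~(\ref{op}) with
\begin{equation}
\frac{c_2}{M}=\frac1\kappa\,Y^T\hat M^{-T}\kappa_N .
\label{c2}
\end{equation}
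For constant $c_2$, Ref.~\cite{Dedes} gives $m_D=v_u\mg c_2/M$. This agrees with Eqs.~(\ref{X}) and (\ref{light}) and is an independent check on them.

We turn to flavour. Choose a basis in which the first three rows of $Y$ form ${\rm diag}(y_u,y_c,y_t)$. Write the third and fourth rows as $t^T$ and $z^T$. The vector $z$ is not constrained by the quark masses. If $C_a$ denotes the $a$-th row of $C$, then
\begin{equation}
m_D=-v_u\,(t\,C_3+z\,C_4)+\Delta,\qquad \|\Delta\|\leq y_cv_u\|C\| ,
\label{rank}
\end{equation}
in the operator norm. The first term has rank at most two. The lightest neutrino mass is therefore at most $y_cv_u\|C\|$, which is about $3\times10^{-4}$ eV for $\|C\|=10^{-12}$ and $y_c=1.5\times10^{-3}$. The rows $C_3$ and $C_4$ are arbitrary because $\kappa_N$ is, so the other two masses are free and involve no small Yukawa coupling. The charged lepton rotation is set by the independent matrix $Y^e$. Any lepton mixing matrix can thus be reproduced, and large angles are generic.

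To find the splittings, go to the basis $m_D={\rm diag}(m_i)$ and call the matrix in Eq.~(\ref{light}) $m$. At zeroth order $m^\dagger m$ has the doubly degenerate eigenvalues $m_i^2$. Within the $i$-th pair, its first-order off-diagonal entry is $m_i(m_L^*+m_R)_{ii}$. Each pair is thus maximally mixed, with
\begin{equation}
\delta m_i^2=2m_i\,\big|(m_L^*+m_R)_{ii}\big| .
\label{split}
\end{equation}
For normal ordering, $\mg=10$ TeV and $M=10^{16}$ GeV, Eq.~(\ref{main}) gives, up to factors of couplings,
\begin{equation}
\delta m_1^2\lesssim10^{-14}~{\rm eV}^2,\qquad
\delta m_2^2\lesssim2\times10^{-13}~{\rm eV}^2,\qquad
\delta m_3^2\lesssim10^{-12}~{\rm eV}^2 .
\end{equation}
These values satisfy the limits of Refs.~\cite{solar}. They also satisfy the stronger bound $\delta m_1^2<5.9\times10^{-13}~{\rm eV}^2$ from a recent recast of XENONnT data~\cite{Leone}.

The tree-level splitting of the two heavier pairs has a simple form. Neglect $\Delta$ in Eq.~(\ref{rank}), and let $u$ be a vector with $u^Tz=1$ and $u^Tt=0$. Multiplying Eq.~(\ref{rank}) by $u^T$ in the mass basis gives $C_{4i}=-u_im_i/v_u$. Neglect also $m_L$, which is generically smaller than $m_R$ by $v^2/\mg^2$. Then, for $i=2,3$,
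\begin{equation}
\delta m_i^2=2\,\xi_i\,\frac{\mg\,m_i^3}{v_u^2}
\simeq8\times10^{-14}~{\rm eV}^2\;\xi_i\,\Big(\frac{\mg}{10~{\rm TeV}}\Big)\Big(\frac{m_i}{0.05~{\rm eV}}\Big)^3 ,
\label{cubic}
\end{equation}
where $\xi_i=|\kappa_\chi\rho^2u_i^2/\kappa|$ and we have set $v_u\simeq v$. The GUT scale has dropped out. Up to dimensionless couplings, the splitting measures the gravitino mass.

As an example, with running ignored, take
\begin{gather*}
\mg=10~{\rm TeV},\quad V=2\times10^{16}~{\rm GeV},\quad M_b=0,\quad\rho=1,\\
\kappa=\kappa_\chi=y_t=0.5,\quad \lambda_{ab}=0.5\,\delta_{ab},\quad z^T=(0.2,0,0),\\
(\kappa_N)_{21}=0.2,\quad(\kappa_N)_{42}=0.125,\quad(\kappa_N)_{33}=0.29,
\end{gather*}
with the other entries of $\kappa_N$ zero. Then $m_D=(0.348~{\rm eV})\,Y^T\kappa_N$. The masses are $10^{-4}$ eV, $0.0087$ eV and $0.050$ eV, which match the solar and atmospheric mass differences. The largest tree-level splitting is $\delta m_2^2\simeq1\times10^{-14}~{\rm eV}^2$. None of the nonzero couplings displayed is below $0.1$.

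\section{Questions/Conclusions}

Could the $R$-symmetry be smaller? Not with these fields. For $k=1$ a bare mass $N^2$ is allowed, and for $k=2$ the term $N^2$ is allowed in $K$. For $k=3,4,5$ the superpotential contains $T^{k-3}N^2/\Mp^{k-4}$. In all these cases $m_R\gtrsim\mg^2/\Mp$, which is at least comparable to $m_D$. So $k\geq6$ is necessary as well as sufficient, and $\mathbb Z_{12}^R$ is the smallest choice.

Can its gauge anomalies be cancelled? Chiral fermions have $R=2r-1$ and gauginos have $R=1$. Let $I=1,3,10$ be the index of the ${\bf5},{\bf10},{\bf24}$, and let $q$ be the $U(1)$ charge. For the direct product $SU(5)\times U(1)$, Table~\ref{tab} gives
\begin{equation}
{\cal A}_5=\sum I R=-21+5+10=-6,\qquad {\cal A}_1=\sum q^2R=-270+50=-220 .
\end{equation}
A Green--Schwarz axion is therefore needed, as in Ref.~\cite{CRSV}. Complete $SO(10)$ multiplets have $\sum q^2=20\sum I$. A single axion with $SO(10)$-normalized couplings thus cancels both anomalies if ${\cal A}_1-20{\cal A}_5=-100$ vanishes modulo $2k$. This holds for $\mathbb Z^R_{20}$. The $SU(5)$ instanton factor has $|r|=3$ and size $e^{-2\pi/\alpha_5}\ll(\mg/\Mp)^3$, consistent with assumption (i). For $P$ the corresponding sums over odd fields are $18$ and $260$, both even. The gravitational anomaly depends on the hidden sector, which we have not specified.

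What is left open? We have assumed the pattern of $R$-breaking in (i), and we have not explained the ratio $M/\Mp$ or the charged fermion hierarchies. The lepton mixing angles are accommodated and not predicted. With $\mg\sim10$ TeV, the weak scale needs the usual tuning. We have also not studied cosmology. The fermion in $T$ is stable, with mass about $\lambda_T^2v^2\sin2\beta/|\mu|$, and its relic abundance will constrain $\lambda_T$ and the reheating temperature.

How can the model be tested? It would be excluded by an observation of neutrinoless double beta decay. For generic couplings it would also be excluded by a lightest neutrino mass well above $10^{-3}$ eV. A splitting of the size in Eq.~(\ref{cubic}) makes the affected mass eigenstates oscillate into sterile states over astrophysical distances, which is the signal discussed in Ref.~\cite{Beacom}.

In conclusion, the K\"ahler operator of Refs.~\cite{Dedes,ADT} has a grand unified origin, Eq.~(\ref{c2}), that is compatible with proton stability. One $R$-symmetry keeps the Higgs doublets light, suppresses dimension-five proton decay, and makes the neutrinos pseudo-Dirac with splittings below the present limits.

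\end{document}
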